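\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title[Prescribing Helmholtz data at high frequency]{Prescribing boundary and scattering data for the Helmholtz equation at high frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35R30, 35P25}
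\keywords{inverse problems, Helmholtz equation, monotonicity method, diffraction limit, instability}

\begin{abstract}
At wavenumber $k$, the linearized scattering data of a medium in the unit ball of $\R^n$ have about $k^n$ degrees of freedom. We prove that the nonlinear data have $k^{2n-2}$, up to logarithms, even for arbitrarily small contrast. Indeed, on spherical harmonics of degree at most $ck/\log k$, every symmetric matrix is, up to an error $e^{-ck}$, the Neumann-to-Dirichlet matrix of a coefficient $1\le q\le 1+\eps$, and every symmetric unitary matrix is a scattering matrix in the same sense. Moreover, by raising a coefficient to size $O(\log^2k)$ in one small ball, one can reproduce the whole Neumann-to-Dirichlet operator of any other medium with exponential accuracy. In that class, data with exponentially small noise carry no information about the shape of an inclusion.
\end{abstract}

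\maketitle

\section{Introduction}

The subject of this article is the set of measurements that a medium can produce at one high frequency. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected Lipschitz domain, let $q\in L^\infty(\Omega)$ be real, and consider
\begin{equation}\label{neumann}
(\Delta+k^2q)u=0\ \text{ in }\Omega,\qquad \p_\nu u=g\ \text{ on }\p\Omega .
\end{equation}
We call $k$ non-resonant if \eqref{neumann} is uniquely solvable. The Neumann-to-Dirichlet (ND) operator $\Lambda(q):g\mapsto u|_{\p\Omega}$ is then a symmetric operator on the real space $L^2(\p\Omega)$.

Harrach, Pohjola and Salo proved in \cite{HPSa} that $\Lambda(q_2)-\Lambda(q_1)$ has finitely many negative eigenvalues when $q_1\le q_2$, and they used this to detect shapes. In \cite{HPSb} they bounded the number of these eigenvalues by $d(q_2)-d(q_1)$, where $d(q)$ counts the positive Neumann eigenvalues of $\Delta+k^2q$. Their motivation was to carry stability results and reconstruction methods based on monotonicity over to large $k$.

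For a fixed contrast this bound grows like $k^n$, while only about $k^{n-1}$ boundary modes propagate. It therefore leaves open whether bounds on $q$ constrain the propagating part of the data at all. For $n\ge3$ a count of parameters suggests that they constrain it severely. That part is a matrix with about $k^{2n-2}$ entries, whereas the medium has only about $k^n$ cells of the size of a wavelength. For linearized scattering, Kow, Salo and Zou \cite{KSZ} showed that the number of stably visible features is indeed of order $k^n$.

Our first result shows that this count fails for the nonlinear problem. Let $\cT_L$ be the real span of the spherical harmonics of degree at most $L$, and let $\Pi_L$ be the orthogonal projection onto it. If $q$ is extended by $1$ to $\R^n$, its scattering matrix $S(q)$ is defined by the solutions of $(\Delta+k^2q)u=0$ with
\begin{equation}\label{asympt}
u(r\omega)=r^{-\frac{n-1}2}\bigl(e^{-\ii kr}g(\omega)+e^{\ii kr}(S(q)g)(\omega)+o(1)\bigr),\qquad r\to\infty .
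\end{equation}
It is unitary on $L^2(S^{n-1};\C)$, and it is symmetric, that is, equal to its transpose.

\begin{Theorem}\label{thm_range}
Let $\Omega$ be the unit ball in $\R^n$ and let $\eps>0$. There is $c>0$ such that the following holds for all large $k$ and all $L\le ck/\log k$.
\begin{enumerate}
\item[(a)] For every symmetric operator $X$ on $\cT_L$ with $\norm X\le e^{ck}$ there is $q$ with $1\le q\le1+\eps$ such that $k$ is non-resonant and
\[
\norm{\Pi_L\Lambda(q)\Pi_L-X}\le e^{-ck}.
\]
\item[(b)] For every symmetric unitary operator $S_0$ on $\cT_L\otimes\C$ there is $q$ with $1\le q\le1+\eps$ in $\Omega$ and $q=1$ outside such that
\[
\norm{S(q)g-S_0g}\le e^{-ck}\norm g\qquad\text{for all }g\in\cT_L\otimes\C .
\]
\end{enumerate}
\end{Theorem}

Thus no monotonicity inequality survives on these modes, and neither does any other constraint beyond reciprocity and conservation of energy. The theorem also determines the information content of the data at a fixed noise level, up to logarithms.

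\begin{Theorem}\label{thm_entropy}
Let $e^{\mathcal H(k)}$ be the largest number of coefficients as in Theorem \ref{thm_range}(b) whose matrices $\Pi_kS(q)\Pi_k$ have mutual distances at least $1/2$ in operator norm. Then, for large $k$,
\[
c\,(k/\log k)^{2n-2}\le\mathcal H(k)\le Ck^{2n-2}.
\]
\end{Theorem}

In three dimensions the exponent is therefore $4$ rather than $3$. If the refractive index $\sqrt q$ is allowed to be of size $\log k$, then all modes can be controlled at once, on any domain, and from inside an arbitrarily small ball.

\begin{Theorem}\label{thm_imitation}
Let $\Omega'\Subset\Omega$ be open, let $B\Subset\Omega$ be a ball, and let $b>0$. Let $q_0\in C^1(\overline\Omega)$ be positive and constant on $B$. There is $C>0$ such that the following holds for all large $k$. Suppose that $q'$ is real, $q'=q_0$ outside $\Omega'$, $\norm{q'}_{L^\infty}\le e^{bk}$, and
\begin{equation}\label{gap}
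\text{$\Delta+k^2q_0$ and $\Delta+k^2q'$ have no Neumann eigenvalue in $(-e^{-bk},e^{-bk})$.}
\end{equation}
Then there is $q$ with
\[
q=q_0\ \text{ outside }B,\qquad q_0\le q\le C\log^2k\ \text{ in }B,
\]
such that $k$ is non-resonant and $\norm{\Lambda(q)-\Lambda(q')}\le e^{-bk}$.
\end{Theorem}

The ball need not contain, or even meet, the set where $q'\ne q_0$. For shape detection this has the following consequence.

\begin{Theorem}\label{thm_shape}
Let $q'\in L^\infty(\Omega)$ have a positive lower bound and equal $1$ near $\p\Omega$. Let $D\Subset\Omega$ be any nonempty open set and let $b>0$. For all $k$ outside a set of finite measure there is $q$ with
\[
q=1\ \text{ outside }D,\qquad 1<q\le C\log^2k\ \text{ in }D,\qquad\norm{\Lambda(q)-\Lambda(q')}\le e^{-bk}.
\]
Here $C$ is independent of $k$.
\end{Theorem}

So the data of $q'$, including those of empty space, are matched by an inclusion of positive contrast and of every shape. Exact data determine the outer shape \cite{HPSa}. In this class of coefficients, however, no method can recover it from data with noise $e^{-bk}$.

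The proofs use a small core surrounded by a mirror. The core is a few wavelengths wide and carries a very weak perturbation, made of polynomially many plane waves with frequencies far above $k$. At first order this perturbation is invisible. At second order it acts as a differential operator of high order, and we can choose this operator to couple all multipoles of degree at most $L$ in any prescribed way. This is the source of the additional degrees of freedom. The effect is only of size $e^{-CL\log L}$. The mirror is a radial Bragg structure, tuned so that all these multipoles are resonant at the same frequency, and it amplifies the effect by $e^{ck}$. Balancing the two exponents produces the logarithms.

We stress the limits of the results. The coefficients depend on $k$, they have structure on polynomially small scales, and the resonances are exponentially narrow. Nothing is claimed about a fixed medium as $k\to\infty$, or about data on a band of frequencies. We do not know whether the logarithms can be removed when $n\ge3$.

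We next place the results among earlier work. Increasing stability at high frequency goes back to Hrycak and Isakov \cite{HI}. For the acoustic equation, the general estimates in \cite{NUW,GRZ} have constants that grow at least exponentially in $k$. Recent results on stability and instability in the presence of caustics or conjugate points are in \cite{Pre1,Pre2}. The instability theorems in \cite{Ma,KUW,KRS} rest on \emph{upper} bounds for the entropy of the data, and they produce some pair of media with close data. Here the data are prescribed, and the entropy is bounded from below. That multiple scattering may encode subwavelength information has been argued in physics, for instance in \cite{Si}, and parameter counts for universal optical devices are discussed in \cite{Mi}. Ramm \cite{Ra} approximated prescribed scattering amplitudes for one incident wave at a fixed frequency. The approximate cloaks in \cite{GKLU,KOVW} use parameters that degenerate as the error decreases, and the illusion devices in \cite{La} use materials of negative index. Our media are scalar, positive and lossless. Among the tools, the double commutation method \cite{GT}, the trace formula of \cite{GS} and the duality behind quantitative Runge approximation \cite{RS,GRZ} are known. The use of a reference and a signal on each carrier wave is borrowed from holography.

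Section \ref{sec_core} constructs the core and Section \ref{sec_mirror} the mirror. Section \ref{sec_range} combines them and proves Theorems \ref{thm_range} and \ref{thm_entropy}. Theorems \ref{thm_imitation} and \ref{thm_shape} are proved in Section \ref{sec_imitation}.

\section{A core with prescribed multipole response}\label{sec_core}

We use units in which the wavenumber is $1$, and write $H=\Delta+1$ and $B_r=\{|x|<r\}$. Fix $m\in(0,1/10)$. A constant $\gamma=\gamma(m)\in(0,1/100)$ will be specified in \eqref{gamma}. For small $\delta\in(0,1/4)$ and a large real number $N$, put
\[
L=\lfloor\delta N/\log N\rfloor,\qquad M=\lceil N/\log N\rceil,\qquad\eta=e^{-\gamma N}.
\]
We write $A\lesssim A'$, or $A=\tO(A')$, if $|A|\le N^{CL}A'$ for $N\ge N_0(n,m,\delta)$, where $C$ depends on $n$ and $m$ but \emph{not on $\delta$}. Fixed powers of $N$, and factors $C^M$, are $\lesssim1$. Only finitely many constants $C$ will occur, and $N^{CL}\le e^{C\delta N}$. We fix $\delta$ so small that all the implied factors are at most $\eta^{-1/4}$.

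Let $(Y_i)$ be a real orthonormal basis of $L^2(S^{n-1})$ consisting of spherical harmonics of degrees $\ell_i$. We regard them as homogeneous harmonic polynomials. The indices $i,j$ are restricted to degrees at most $L$ unless stated otherwise. On polynomials of degree at most $2L$, the $L^2(B_1)$ norm and the sum of the moduli of the coefficients are equivalent up to factors $\lesssim1$. Solutions of $Hv=0$ satisfy the interior estimates
\begin{equation}\label{interior}
|\p^\alpha v(x)|\le C(CN)^{|\alpha|}\norm v_{L^2(x+B_{1/4})},\qquad|\alpha|\le N .
\end{equation}

Let $\Phi$ be a real radial solution of $H\Phi=\delta_0$. The regular and singular multipoles are the real functions
\[
\cJ_i^0(x)=\ii^{-\ell_i}\int_{S^{n-1}}e^{\ii\omega\cdot x}Y_i(\omega)\,d\omega,\qquad\cN_i=Y_i(-\nabla)\Phi .
\]
Both families are \emph{separated}. By this we mean that the $i$th function is $f(|x|)Y_i(x/|x|)$, with $f$ depending on $i$ only through $\ell_i$. By \eqref{interior}, $\cN_i$ and its first two derivatives are $\lesssim1$ on $\{|x|\ge1/2\}$. For every solution $v$ near $\overline{B_r}$ we have
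\begin{equation}\label{pairing}
Y_j(\nabla)\cJ_i^0(0)=\delta_{ij},\qquad\int_{\p B_r}(v\,\p_r\cN_j-\cN_j\,\p_rv)\,dS=Y_j(\nabla)v(0).
\end{equation}

The directions of the carrier waves will be the nodes of a quadrature rule. Much sharper versions of the next lemma are known, see \cite{MNW}.

\begin{Lemma}\label{lem_quadrature}
There are a set $\Theta=-\Theta\subset S^{n-1}$, whose points have mutual distances at least $N^{-n-1}$, and weights $\mu_\theta=\mu_{-\theta}\ge0$ such that $\sum_\theta\mu_\theta f(\theta)$ is the mean of $f$ over $S^{n-1}$ for every polynomial $f$ of degree at most $N$.
\end{Lemma}

\begin{proof}
Take a maximal symmetric set with this separation. Every point of the sphere is then within $N^{-n-1}$ of it. If no nonnegative weights exist, the separation theorem for convex sets gives a polynomial $f$ of degree at most $N$ that has mean zero and is positive on $\Theta$. Bernstein's inequality gives $f\ge-CN^{-n}\norm f_\infty$ on the sphere. Since $\dim\cT_N\le CN^{n-1}$, we get
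\[
\norm f_\infty\le CN^{n-1}\norm f_{L^1}=2CN^{n-1}\norm{f_-}_{L^1}\le C'N^{-1}\norm f_\infty ,
\]
which is impossible. Finally, average the weights over $\theta\mapsto-\theta$.
\end{proof}

For $s\le N$ we use the norms
\[
|f|_s=\sum_{|\alpha|\le s}\frac{\sup_{B_1}|\p^\alpha f|}{N^{6|\alpha|}\,\alpha!},
\qquad\text{which satisfy}\quad|fg|_s\le|f|_s|g|_s,\quad|\p_jf|_{s-1}\le N^7|f|_s .
\]
Fix a radial Gevrey cutoff $\chi\in C_c^\infty(B_1)$ with $\chi\ge0$, $\chi=1$ on $B_{1/2}$ and $|\p^\alpha\chi|\le C^{|\alpha|+1}(\alpha!)^2$. Then $|\chi|_N+|\cJ_i^0|_N\le C$. For $\xi\in\R^n$ with $|\xi|\ge N^{10}$ define the differential operators
\[
T_\xi=|\xi|^{-2}(2\ii\xi\cdot\nabla+H),\qquad\cE_\xi=|\xi|^{-2}\sum_{s=0}^{M-1}T_\xi^s .
\]
We have $H(e^{\ii\xi\cdot x}f)=-|\xi|^2e^{\ii\xi\cdot x}(1-T_\xi)f$ and $|T_\xi f|_{s-2}\le N^{-2}|f|_s$. Therefore, on $B_1$,
\begin{equation}\label{parametrix}
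|\cE_\xi f|_{s-2M}\le|f|_s,\qquad\bigl|H(e^{\ii\xi\cdot x}\cE_\xi f)+e^{\ii\xi\cdot x}f\bigr|\le e^{-2N}|f|_{2M}.
\end{equation}
The transpose and the complex conjugate of $\cE_\xi$ both equal $\cE_{-\xi}$. We set $K=N^{n+11}$, so that $|K(\theta+\theta')|\ge N^{10}$ whenever $\theta,\theta'\in\Theta$ and $\theta'\ne-\theta$.

The next lemma shows that the operators $\cE_{K\theta}$ generate every coupling of the multipoles.

\begin{Lemma}\label{lem_signal}
Let $Z=(Z_{ij})$ be a real matrix and let
\[
Z(u,v)=\sum_{i,j}Z_{ij}\,\bigl(Y_i(\nabla)u\bigr)(0)\,\bigl(Y_j(\nabla)v\bigr)(0).
\]
There are $b_\theta\in C_c^\infty(B_{1/4};\C)$, $\theta\in\Theta$, with $b_{-\theta}=\overline{b_\theta}$ and $|b_\theta|_{4M}\lesssim\norm Z$, such that
\[
\Bigl|\sum_\theta\mu_\theta\int\overline{b_\theta}\,v\,\cE_{K\theta}u\,dx-Z(u,v)\Bigr|\lesssim e^{-2N}\norm Z\,\norm u_{L^2(B_2)}\norm v_{L^2(B_2)}
\]
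whenever $Hu=Hv=0$ in $B_2$.
\end{Lemma}

\begin{proof}
{\it Step 1:} Rewriting $Z(u,v)$.

\noindent In $Y_i(\nabla_x)Y_j(\nabla_y)$ substitute $\nabla_y=(\nabla_x+\nabla_y)-\nabla_x$ and expand. Then write each polynomial in $\nabla_x$ as a sum of harmonic polynomials times powers of $\Delta$, and use $\Delta u=-u$. This gives
\begin{equation}\label{leibniz}
Z(u,v)=\sum_{|\beta|\le L}\ \sum_{\ell_i\le2L}z_{\beta i}\,\p^\beta\bigl(v\,Y_i(\nabla)u\bigr)(0)
\end{equation}
with real coefficients $z_{\beta i}=\tO(\norm Z)$ that do not depend on $u,v$.

\medskip
{\it Step 2:} Replacing evaluation at $0$ by an integral.

\noindent Let $\rho_0$ be the multiple of $\chi(N^4x)$ with integral $1$, and let
\[
\rho=\delta_0-(\delta_0-\rho_0)^{*M}=\sum_{s=1}^M(-1)^{s+1}\binom Ms\rho_0^{*s}.
\]
This is a smooth function supported in $B_{N^{-3}}$, and $|\rho|_N\le C2^MN^{4n}\lesssim1$. Each convolution with $\delta_0-\rho_0$ gains a factor $nN^{-4}$ at the cost of one derivative. Hence
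\[
\Bigl|\int\rho F\,dx-F(0)\Bigr|\le(nN^{-4})^M\max_{|\alpha|=M}\sup_{B_1}|\p^\alpha F| .
\]
For $F=\p^\beta(vY_i(\nabla)u)$, estimate \eqref{interior} bounds the right side by $\tO(N^{-3M})\norm u\norm v$. So, up to an admissible error,
\[
Z(u,v)=\sum_{\ell_i\le2L}\int\rho_i\,v\,Y_i(\nabla)u\,dx,\qquad\rho_i=\sum_\beta z_{\beta i}(-\p)^\beta\rho .
\]
The functions $\rho_i$ are real and $|\rho_i|_{4M}\lesssim\norm Z$.

\medskip
{\it Step 3:} Producing $Y(\nabla)$ from the carriers.

\noindent Let $Y$ be a homogeneous harmonic polynomial of degree $\ell\le2L<M$. By the Funk--Hecke formula, the mean of $Y(\theta)(\theta\cdot\xi)^s$ over the sphere is $c_{s\ell}|\xi|^{s-\ell}Y(\xi)$, where
\[
c_{s\ell}=\frac{s!}{2^a\,a!\;n(n+2)\cdots(n+2\ell+2a-2)}\quad\text{if }s=\ell+2a,\ a=0,1,2,\dots,
\]
and $c_{s\ell}=0$ otherwise. In particular $c_{\ell\ell}\ge n^{-\ell}$. On solutions of $Hu=0$ the operator $T_{K\theta}$ acts as $2\ii\theta\cdot\nabla/K$. Lemma \ref{lem_quadrature} and $-\Delta u=u$ now give
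\[
\sum_\theta\mu_\theta Y(\theta)\cE_{K\theta}u=\ii^\ell e_\ell\,Y(\nabla)u,\qquad e_\ell=K^{-2}\sum_{s<M}(2/K)^sc_{s\ell}.
\]
All terms of $e_\ell$ are nonnegative, so $1/e_\ell\le K^2(nK)^\ell\lesssim1$. The functions defined by
\[
\overline{b_\theta}=\sum_{\ell_i\le2L}\ii^{-\ell_i}e_{\ell_i}^{-1}\,Y_i(\theta)\,\rho_i
\]
have all the required properties.
\end{proof}

We can now construct the core. It will be important that the functions $\cJ_i$ below do not depend on $Z$.

\begin{Lemma}\label{lem_core}
There is a separated family of real solutions $\cJ_i$ of $Hu=0$ in $\{|x|>1\}$ with the following properties.
\begin{enumerate}
\item[(a)] The difference $\cJ_i-\cJ_i^0$ and its gradient are $\tO(\eta^{16})$ on $\{|x|\ge2\}$.
\item[(b)] For every real symmetric matrix $Z$ with $\norm Z\le2/\eta$ there are a real $p\in C_c^\infty(B_1)$ with $p=\tO(\eta^8)$, and real $u_i\in H^2_{\rm loc}(\R^n)$, such that
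\begin{gather*}
u_i=\cJ_i+\eta^{20}\sum_jZ_{ij}\cN_j\quad\text{for }|x|\ge2,\\
\norm{u_i}_{L^2(B_2)}\lesssim1,\qquad\norm{(H+p)u_i}_{L^2(B_2)}\lesssim\eta^{22}.
\end{gather*}
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $b_\theta$ from Lemma \ref{lem_signal} and put
\[
a_\theta=\sqrt{\mu_\theta}\,\bigl(\chi-\tfrac12\eta^4b_\theta\bigr),\qquad p_1=\sum_\theta a_\theta e^{\ii K\theta\cdot x},\qquad p=\eta^8p_1 .
\]
Then $p$ is real and $|a_\theta|_{4M}\lesssim1$. The number of nodes is polynomial in $N$, so $p_1=\tO(1)$. Fix $i$ and write $v_0=\cJ_i^0$.

\medskip
{\it Step 1:} The oscillating terms.

\noindent Define
\[
v_1=\sum_\theta e^{\ii K\theta\cdot x}\cE_{K\theta}(a_\theta v_0),\qquad
v_2=\sum_{\theta'\ne-\theta}e^{\ii K(\theta+\theta')\cdot x}\cE_{K(\theta+\theta')}\bigl(a_{\theta'}\cE_{K\theta}(a_\theta v_0)\bigr).
\]
These functions are real, supported in $B_1$, and $\tO(1)$. By \eqref{parametrix},
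\begin{equation}\label{osc}
Hv_1+p_1v_0=\tO(e^{-2N}),\qquad Hv_2+p_1v_1=\cM v_0+\tO(e^{-2N}),
\end{equation}
where $\cM=\sum_\theta\overline{a_\theta}\,\cE_{K\theta}\,a_\theta$. Since $\chi=1$ near the supports of the $b_\theta$, we have $\cM=\cM_0+\eta^4\cM_1+\eta^8\cM_2$ with
\[
\cM_0=\chi\Bigl(\sum_\theta\mu_\theta\cE_{K\theta}\Bigr)\chi,\qquad\cM_1=-\frac12\sum_\theta\mu_\theta\bigl(\overline{b_\theta}\,\cE_{K\theta}+\cE_{K\theta}\,b_\theta\bigr),
\]
and $\cM_sv_0=\tO(\eta^{-s})$ for $s=0,1,2$.

\medskip
{\it Step 2:} The term $\cM_0$.

\noindent By Lemma \ref{lem_quadrature}, $\sum\mu_\theta\cE_{K\theta}$ is the mean of $\cE_{K\theta}$ over the whole sphere. It is thus a real polynomial in $\Delta$. Put $z_0=-\Phi*\cM_0v_0$ and $\cJ_i=v_0+\eta^{16}z_0$. This family is separated, does not depend on $Z$, and satisfies (a).

\medskip
{\it Step 3:} The term $\cM_1$.

\noindent Let $v\in L^2(B_2)$ solve $Hv=0$. Transposing $\cE_{K\theta}$ and replacing $\theta$ by $-\theta$ gives
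\[
\int v\,\cM_1v_0\,dx=-\frac12\sum_\theta\mu_\theta\int\overline{b_\theta}\,\bigl(v\,\cE_{K\theta}v_0+v_0\,\cE_{K\theta}v\bigr)\,dx .
\]
By Lemma \ref{lem_signal} and the symmetry of $Z$, this equals $-Z(v_0,v)+\tO(\eta^{-1}e^{-2N})\norm v$. Let $y=(1-\chi)\sum_jZ_{ij}\cN_j$. Then $Hy$ is supported in $B_1$, and $\int v\,Hy\,dx=Z(v_0,v)$ by \eqref{pairing}. Consider the orthogonal decomposition
\[
L^2(B_2)=H\bigl(H^2_0(B_2)\bigr)\oplus\{v:Hv=0\}.
\]
We have shown that the second component $f$ of $\cM_1v_0+Hy$ has norm $\lesssim\eta^{-1}e^{-2N}$. Write the first component as $Hy'$ with $y'\in H_0^2(B_2)$. Then $\norm{y'}_{H^2}\le C\norm{Hy'}\lesssim\eta^{-1}$. The function $z_1=y-y'$ satisfies
\[
Hz_1+\cM_1v_0=f,\qquad\norm{z_1}_{L^2(B_2)}\lesssim\eta^{-1},\qquad z_1=\sum_jZ_{ij}\cN_j\ \text{ for }|x|\ge2 .
\]

\medskip
{\it Step 4:} Conclusion.

\noindent Let $u_i=v_0+\eta^8v_1+\eta^{16}(v_2+z_0+\eta^4z_1)$. It has the stated form for $|x|\ge2$. By \eqref{osc} and Steps 2 and 3,
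\[
(H+p)u_i=\eta^{24}\cM_2v_0+\eta^{24}p_1(v_2+z_0+\eta^4z_1)+\tO(e^{-2N})
\]
in $L^2(B_2)$, and the right side is $\tO(\eta^{22})$.
\end{proof}

\section{A resonant radial mirror}\label{sec_mirror}

Let $P=P(r)$ and $\nu_\ell=\ell+(n-2)/2$, and put $x=N\log(r/N)$. If $Y$ has degree $\ell$, then $r^{1-n/2}w(x)Y(\omega)$ solves $(\Delta+P)u=0$ exactly when
\begin{equation}\label{radial}
w''+N^{-2}(r^2P-\nu_\ell^2)\,w=0 .
\end{equation}
The degree thus plays the role of a spectral parameter. We need one bounded potential for which $L+1$ prescribed solutions, at $L+1$ nearby energies, all decay.

We start from the Lam\'e potential $V_0(x)=2m\operatorname{sn}^2(x\,|\,m)$, where $m$ is the square of the modulus, and denote its period by $\tau$. The spectrum of $-\p_x^2+V_0$ on the line is $[m,1]\cup[1+m,\infty)$; see \cite{MW}. For $E$ in the gap $(1,1+m)$ there are real Floquet solutions with
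\[
\psi^\pm(E,x+\tau)=-e^{\mp\kappa(E)\tau}\psi^\pm(E,x),\qquad\kappa(E)>0 .
\]
Since $|1+V_0-E|\le2m$, Gronwall's inequality for $\psi^2+\psi'^2$ gives $\kappa(E)\le m$. The function $\kappa(E)$ is analytic and not constant. We fix $E_*$ in the gap with $\kappa'(E_*)\ne0$ and put
\begin{equation}\label{gamma}
\kappa=\kappa(E_*),\qquad\gamma=\tfrac1{10}\kappa\log(1+m),\qquad E_\ell=E_*-\nu_\ell^2/N^2 .
\end{equation}
Write $W(f,g)=fg'-f'g$ and $\langle w\rangle=|w|+|w'|$. Near $E_*$ we choose $\psi^\pm$ analytic in $E$, with $W(\psi^-,\psi^+)=1$. The numbers $E_0,\dots,E_L$ have mutual distances at least $N^{-2}$ and lie within $CL^2/N^2$ of $E_*$. Hence $\langle\psi^\pm(E_\ell)\rangle(x)\lesssim e^{\mp\kappa x}$ for $0\le x\le N$.

We will use the trace formula of Gesztesy and Simon \cite{GS}. Let $V$ be continuous and bounded on $\R$, and suppose that $-\p_x^2+V$ has no spectrum below $m$. Let $g(z,x)$ be the diagonal of its Green function, and put $\xi(E,x)=\pi^{-1}\arg g(E+\ii0,x)\in[0,1]$. Then
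\begin{equation}\label{trace}
V(x)=m+\lim_{\alpha\downarrow0}\int_m^\infty e^{-\alpha E}\bigl(1-2\xi(E,x)\bigr)\,dE .
\end{equation}

\begin{Lemma}\label{lem_mirror}
Let $t_0,\dots,t_L$ be real numbers with $2N^{-2}\le|t_\ell|\le N^2/2$. There is a smooth $V:\R\to[0,2m]$ with the following properties for $\ell\le L$ and $0\le x\le N$.
\begin{enumerate}
\item[(a)] Every solution of $-w''+Vw=E_\ell w$ satisfies $\langle w\rangle(x)\lesssim e^{\kappa x}\langle w\rangle(0)$.
\item[(b)] If $(w(0),w'(0))$ is a multiple of the Cauchy data of $\psi^+(E_\ell)-t_\ell\psi^-(E_\ell)$ at $0$, then $\langle w\rangle(x)\lesssim e^{-\kappa x}\langle w\rangle(0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We insert $L+1$ eigenvalues, very close to the $E_\ell$, by double commutation \cite{GT}. In this proof $j$ runs from $0$ to $L$.

\medskip
{\it Step 1:} The transformation.

\noindent Let $\Gamma=N^{10}$. For parameters $s_j$ with $|s_j-t_j|\le N^{-2}$ put
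\[
F_j=E_j+\frac1{\Gamma s_j},\qquad\varphi_j=\psi^-(F_j,\cdot),\qquad\kappa_j=\kappa(F_j).
\]
Regard $\varphi=(\varphi_j)$ as a column vector and define
\[
G(x)=\Gamma\,\mathrm{Id}+\int_{-\infty}^x\varphi\varphi^T,\qquad\tilde\varphi=G^{-1}\varphi,\qquad h=\varphi^T\tilde\varphi,\qquad V=V_0-2h' .
\]
With $F=\operatorname{diag}(F_j)$ one has $FG-GF=\varphi\varphi'^T-\varphi'\varphi^T$. Differentiating $G\tilde\varphi=\varphi$ twice and using this identity gives
\[
G\tilde\varphi'=\varphi'-h\varphi,\qquad\tilde\varphi''=(V-F)\tilde\varphi .
\]
If $-\psi''+V_0\psi=z\psi$ and $z\notin\{F_j\}$, put
\[
I_j=\frac{W(\varphi_j,\psi)}{F_j-z},\qquad\tilde\psi=\psi-\tilde\varphi^TI .
\]
Then $I'=\varphi\psi$, so $\tilde\psi'=\psi'-\tilde\varphi'^TI-h\psi$. One more differentiation gives $-\tilde\psi''+V\tilde\psi=z\tilde\psi$.

\medskip
{\it Step 2:} Bounds for the transformation.

\noindent The multipliers $\zeta_j=-e^{\kappa_j\tau}$ are bounded. They have mutual distances at least $cN^{-2}$, because $\kappa'(E_*)\ne0$. By Lagrange interpolation, the inverse of their Vandermonde matrix has norm $\lesssim1$. For $v\in\R^{L+1}$, $x\in\R$ and $x_0=x-(L+1)\tau$ it follows that
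\[
\sum_jv_j^2e^{2\kappa_jx}\lesssim\int_{x_0}^{x_0+\tau}\sum_jv_j^2\varphi_j^2\lesssim\int_{x_0}^{x_0+\tau}\sum_{a=0}^L\Bigl(\sum_j\zeta_j^av_j\varphi_j\Bigr)^2=\int_{x_0}^x(v^T\varphi)^2\le v^TG(x)v .
\]
Let $D=\operatorname{diag}(e^{\kappa_jx})$. We have shown that $\norm{DG^{-1}D}\lesssim1$ on all of $\R$. The entries of $D^{-1}\varphi$ and $D^{-1}\varphi'$ are bounded. Hence $D\tilde\varphi$, $h$ and $D\tilde\varphi'$ are $\tO(1)$. In particular $V$ is bounded, and
\begin{equation}\label{transform}
\langle\tilde\psi\rangle\lesssim\bigl(1+\max_j|F_j-z|^{-1}\bigr)\langle\psi\rangle\quad\text{on }\R .
\end{equation}
As $x\to-\infty$ we have $\langle\tilde\psi-\psi\rangle=o(\langle\psi\rangle)$. The transformation therefore preserves the Wronskian of the two Floquet solutions at any $z$ where they are independent.

\medskip
{\it Step 3:} One has $0\le V\le2m$.

\noindent For $z$ outside the spectrum of $-\p_x^2+V_0$, let $\psi^\pm$ be the Floquet solutions that decay at $\pm\infty$. If also $z\notin\{F_j\}$, then $\tilde\psi^\pm$ obey the same exponential bounds by \eqref{transform}. So $z$ is in the resolvent set of $-\p_x^2+V$, and
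\[
g(z,x)=\tilde\psi^+(x)\tilde\psi^-(x)/W(\psi^+,\psi^-).
\]
In particular there is no spectrum below $m$. When $z$ tends to an interior point of one of the two bands, the limits of $\psi^\pm$ can be normalized to be complex conjugates. The same then holds for $\tilde\psi^\pm$. Their Wronskian is nonzero and purely imaginary, and hence so is $g(E+\ii0,x)$. Thus $\xi=1/2$ on the bands. Only the gap, of length $m$, contributes to \eqref{trace}, and we obtain $|V-m|\le m$.

\medskip
{\it Step 4:} Choice of the parameters.

\noindent Take $z=E_\ell$ and $\psi=\psi^+(E_\ell)$. At $x=0$ we have $\norm{G-\Gamma\,\mathrm{Id}}\le N$, so that
\[
h=O(N/\Gamma),\qquad\tilde\varphi=\Gamma^{-1}\varphi+O(N^2/\Gamma^2),\qquad\tilde\varphi'=\Gamma^{-1}\varphi'+O(N^2/\Gamma^2).
\]
Also $I_j=O(N^2)$ for $j\ne\ell$, $I_\ell=\Gamma s_\ell+O(1)$, and $s_\ell\langle\varphi_\ell-\psi^-(E_\ell)\rangle=O(1/\Gamma)$. Therefore the Cauchy data of $\tilde\psi^+$ at $0$ are those of $\psi^+-s_\ell\psi^-$, up to $O(N^{-6})$. They are consequently a multiple of the data of $\psi^+-\sigma_\ell(s)\psi^-$, where $\sigma_\ell$ is continuous and $\sigma_\ell(s)=s_\ell+O(N^{-4})$. The map $s\mapsto t+s-\sigma(s)$ sends the cube of parameters into itself. By Brouwer's theorem we can choose $s$ with $\sigma(s)=t$.

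Since $|F_j-E_\ell|\ge N^{-12}$, estimate \eqref{transform} gives $\langle\tilde\psi^\pm(E_\ell)\rangle\lesssim e^{\mp\kappa x}$ on $[0,N]$. Every solution can be written as $w=W(w,\tilde\psi^+)\tilde\psi^-+W(\tilde\psi^-,w)\tilde\psi^+$, which proves (a). In case (b) the first term vanishes.
\end{proof}

\section{Prescribing the data on a ball}\label{sec_range}

Let $R=(1+m)N$. The Cauchy data of a function on $B_R$ are $\mathcal Cu=(u(R\,\cdot),\p_ru(R\,\cdot))$. We equip $\cT_L\times\cT_L$ with its $L^2$ norm and with the symplectic form
\[
\omega\bigl((f,h),(f',h')\bigr)=\int_{S^{n-1}}(fh'-hf')\,dS .
\]
A subspace is Lagrangian if $\omega$ vanishes on it and its dimension is $\dim\cT_L$. The core and the mirror together realize every Lagrangian subspace by approximate solutions.

\begin{Proposition}\label{prop_device}
Let $N$ be large. For every Lagrangian subspace $\cL\subset\cT_L\times\cT_L$ there are measurable functions $P:B_R\to[1-4m,1+m]$ and $\varpi:B_R\to(0,1]$, and a linear map $\cL\to H^2(B_R)$, $c\mapsto u_c$, such that $\mathcal Cu_c=c$ and
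\begin{equation}\label{device}
\norm{\varpi^{1/2}u_c}_{L^2(B_R)}+\norm{\varpi^{-1/2}(\Delta+P)u_c}_{L^2(B_R)}\le\eta^{1/4}\norm c .
\end{equation}
\end{Proposition}

\begin{proof}
{\it Step 1:} Placing the mirror.

\noindent Write $\cJ_i=r^{1-n/2}w_{\ell_i}(x)Y_i(\omega)$, with $\cJ_i$ from Lemma \ref{lem_core}. The function $w_\ell$ is a nonzero solution of \eqref{radial} with $P=1$. For $0\le x\le1$ the vector $(w_\ell,w_\ell')$ rotates with angular speed between $1/2$ and $2$. Consider the points $x\in[0,1]$ at which, for some $\ell\le L$, it makes an angle less than $N^{-3/2}$ with one of the two lines spanned by the Cauchy data of $\psi^\pm(E_\ell)$ at $0$. They form a set of measure $O(LN^{-3/2})$. Choose $x_1\in[0,1]$ outside this set.

At $x_1$ each vector $(w_\ell,w_\ell')$ is a multiple of the data of $\psi^+(E_\ell)-t_\ell\psi^-(E_\ell)$ at $0$, with $cN^{-3/2}\le|t_\ell|\le CN^{3/2}$. Take $V$ from Lemma \ref{lem_mirror} and define
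\[
P_0=1\ \text{ for }x<x_1,\qquad P_0=\frac{N^2}{r^2}\bigl(E_*-V(x-x_1)\bigr)\ \text{ for }x_1\le x\le N\log(1+m).
\]
Then $1-4m\le P_0\le1+m$. In the mirror, \eqref{radial} becomes $-w''+V(\cdot-x_1)w=E_\ell w$.

From now on $\cJ_i$ and $\cN_i$ denote the continuations of these functions through the mirror, as solutions of $(\Delta+P_0)u=0$. By \eqref{gamma}, $e^{-\kappa N\log(1+m)}=\eta^{10}$. Lemma \ref{lem_mirror} shows that $\eta^{-10}\cJ_i$ and $\eta^{10}\cN_i$, together with their gradients, are $\tO(\eta^{-10})$ for $2\le r\le R$ and $\tO(1)$ for $R-1\le r\le R$.

\medskip
{\it Step 2:} Choosing the core.

\noindent By \eqref{pairing}, Lemma \ref{lem_core}(a) and Green's formula,
\[
R^{n-1}\omega(\mathcal C\cJ_i,\mathcal C\cN_j)=W_i\delta_{ij},\qquad W_i=1+\tO(\eta^{16}).
\]
Thus $e_i=\eta^{-10}\mathcal C\cJ_i$ and $f_i=\eta^{10}W_i^{-1}\mathcal C\cN_i$ form a symplectic basis for $R^{n-1}\omega$. The matrix of this basis has norm $\lesssim1$. Because the basis is symplectic, so does the inverse matrix.

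In these coordinates $\cL$, like every Lagrangian subspace of $\R^d\times\R^d$, has the form $\{(\cos A\,v,\ \sin A\,v):v\in\R^d\}$ for a real symmetric matrix $A$, where $d=\dim\cT_L$. Move the eigenvalues of $A$ by at most $\eta$, so that the resulting matrix $A'$ satisfies $\norm{(\cos A')^{-1}}\le2/\eta$. Apply Lemma \ref{lem_core}(b) with $Z=\tan A'$, put $P=P_0+p$, and continue the $u_i$ through the mirror. The bounds for $P$ hold because $p=\tO(\eta^8)$.

\medskip
{\it Step 3:} The approximate solutions.

\noindent If $c\in\cL$ corresponds to $v$, then $|v|\lesssim\norm c$. Let $u=\eta^{-10}\sum_i(\cos A'\,v)_i\,u_i$. For $r\ge2$,
\[
u=\sum_i(\cos A'\,v)_i\,\eta^{-10}\cJ_i+\sum_i(\sin A'\,v)_i\,\eta^{10}\cN_i .
\]
Hence $c-\mathcal Cu=(f,h)\in\cT_L\times\cT_L$ has norm $\lesssim\eta\norm c$. We obtain $u_c$ by adding to $u$ the function $f(\omega)+(r-R)h(\omega)$, multiplied by a cutoff in $r$ that equals $1$ near $R$ and vanishes for $r\le R-1$. For $\norm c=1$ the $L^2$ norms satisfy
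\begin{align*}
\norm{u_c}&\lesssim\eta^{-10},&\norm{(\Delta+P)u_c}&\lesssim\eta^{12}&&\text{on }B_{R-1},\\
\norm{u_c}&\lesssim1,&\norm{(\Delta+P)u_c}&\lesssim\eta&&\text{on }B_R\setminus B_{R-1}.
\end{align*}
Take $\varpi=\eta^{22}$ on $B_{R-1}$ and $\varpi=\eta$ on the rest of $B_R$. The left side of \eqref{device} is then $\lesssim\eta^{1/2}\norm c$, and the choice of $\delta$ gives the claim.
\end{proof}

These media are highly resonant, so a small residual does not by itself make $u_c$ close to a solution. We deal with this by a small monotone change of the coefficient, counting eigenvalue crossings as in \cite{HPSb}.

\begin{Lemma}\label{lem_exact}
Let $q_1\in L^\infty(\Omega)$ be real, and let $\varpi:\Omega\to[0,1]$ be measurable and positive on some ball. Let $\mathcal G$ be a subspace of $L^2(\p\Omega)$ and $U:\mathcal G\to H^1(\Omega)$ a linear map. Suppose that, for $g\in\mathcal G$,
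\[
(\Delta+k^2q_1)Ug=\varpi^{1/2}f_g,\qquad\p_\nu Ug=g,\qquad\norm{\varpi^{1/2}Ug}_{L^2}+\norm{f_g}_{L^2}\le\beta\norm g .
\]
Then there is $t\in[0,1]$ such that $k$ is non-resonant for $q=q_1+tk^{-2}\varpi$ and
\[
\bigl|(\Lambda(q)g-Ug|_{\p\Omega},\,g')\bigr|\le C_\Omega\bigl(1+k^2\norm{q_1}_{L^\infty}\bigr)^{n/2}\beta^2\norm g\norm{g'},\qquad g,g'\in\mathcal G .
\]
\end{Lemma}

\begin{proof}
Call $t$ resonant if $0$ is a Neumann eigenvalue of $\Delta+k^2q_1+t\varpi$. These eigenvalues increase strictly with $t$, by \cite[Lemma 2.2]{HPSb}. The number of resonant $t\in[-1,2]$ is therefore at most the number of nonnegative eigenvalues at $t=2$. By the Weyl bound this is at most $d_*=C_\Omega(1+k^2\norm{q_1}_{L^\infty})^{n/2}$. Choose $t\in[0,1]$ at distance at least $1/(2d_*+2)$ from all resonant values.

Let $G_t$ be the inverse of $-\Delta-k^2q$ with Neumann conditions. If $\mu\ne0$ is an eigenvalue of the compact self-adjoint operator $\varpi^{1/2}G_t\varpi^{1/2}$, then $t+1/\mu$ is resonant. This operator thus has norm at most $2d_*+2$.

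Put $F_g=(\Delta+k^2q)Ug=\varpi^{1/2}(f_g+t\varpi^{1/2}Ug)$. The solution of \eqref{neumann} is $u_g=Ug+G_tF_g$. Green's formula gives
\begin{equation}\label{error}
(G_tF_g|_{\p\Omega},g')=\int F_g\,u_{g'}\,dx=\int F_g\,Ug'\,dx+\int F_g\,G_tF_{g'}\,dx ,
\end{equation}
and the right side is bounded by $(2d_*+3)\beta^2\norm g\norm{g'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_range}]
Choose $m$ with $(1+m)/(1-4m)<1+\eps$, and choose $N$ so that $R=k/\sqrt{1-4m}$. It suffices to treat $L=\lfloor\delta N/\log N\rfloor$, since $X$ can be extended by zero and $S_0$ by the identity. We transfer Proposition \ref{prop_device} to the unit ball by the dilation $x\mapsto Rx$. This changes \eqref{device} only by powers of $k$. The coefficient $q_1(x)=k^{-2}R^2P(Rx)$ satisfies $1\le q_1+tk^{-2}\varpi\le1+\eps$ for $t\in[0,1]$ and large $k$.

\medskip
{\it Proof of part (a).}

\noindent The subspace $\cL=\{(Xg,g/R):g\in\cT_L\}$ is Lagrangian. Proposition \ref{prop_device} gives a map $U$ as in Lemma \ref{lem_exact}, with $\mathcal G=\cT_L$, $Ug|_{\p\Omega}=Xg$ and $\beta\le k^C\eta^{1/4}(1+\norm X)$. The claim follows if $c$ is small enough.

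\medskip
{\it Proof of part (b).}

\noindent For $g\in\cT_L\otimes\C$ let $v_g$ solve $(\Delta+k^2)v=0$ in $\R^n\setminus\{0\}$, with the asymptotics \eqref{asympt} and $S_0$ in place of $S(q)$. It is a sum of Hankel functions of orders at most $k/2$, so its Cauchy data on the unit sphere have norm at most $k^C\norm g$. It is real exactly when $\overline{S_0g}=g$. Since $g\mapsto\overline{S_0g}$ is an antiunitary involution, these $g$ form a real form of $\cT_L\otimes\C$. By Green's formula and the symmetry of $S_0$, the corresponding Cauchy data form a Lagrangian subspace. Proposition \ref{prop_device} extends $v_g$ from the exterior of the ball to a function $Ug\in H^2_{\rm loc}(\R^n)$. We extend $U$ complex linearly, and put $q_1=1$ and $\varpi=0$ outside the ball. Then
\[
(\Delta+k^2q_1)Ug=\varpi^{1/2}f_g,\qquad\norm{\varpi^{1/2}Ug}+\norm{f_g}\le k^C\eta^{1/4}\norm g .
\]

The eigenvalue count in Lemma \ref{lem_exact} is now replaced by Kolmogorov's classical argument for functions with positive imaginary part. For $\operatorname{Im}t\ge0$ let $G_t$ be the outgoing inverse of $-\Delta-k^2q_1-t\varpi$. It exists by Rellich's theorem and unique continuation. For real $f\in L^2(\Omega)$ put
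\[
\phi(t)=\int\varpi^{1/2}f\;G_t(\varpi^{1/2}f)\,dx .
\]
This function is holomorphic in the upper half plane and continuous up to the real axis. Green's formula gives $\operatorname{Im}\phi(t)\ge\operatorname{Im}t\,\norm{\varpi^{1/2}G_t\varpi^{1/2}f}^2$, and hence $|\phi(\ii)|\le\norm f^2$. The nonnegative harmonic function $\operatorname{Re}(-\ii\phi)^{1/2}$ is at least $|\phi/2|^{1/2}$, and it dominates its Poisson integral. Therefore
\[
\int_0^1|\phi(t)|^{1/2}\,dt\le C\norm f .
\]
The functions $f_g$ and $\varpi^{1/2}Ug$ span a space of dimension at most $2\dim\cT_L$, which has a real orthonormal basis. Apply the last inequality to all sums and differences of two basis vectors, add, and polarize. We find $t\in[0,1]$ for which the symmetric bilinear form of $\varpi^{1/2}G_t\varpi^{1/2}$ is bounded by $k^C$ on this space.

Let $q=q_1+tk^{-2}\varpi$, and define $F_g$ and $u_g$ as in Lemma \ref{lem_exact}. The outgoing amplitude of $G_tF_g$ is $(S(q)-S_0)g$. Green's formula and the second equality in \eqref{error} give
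\[
2k\,\Bigl|\int_{S^{n-1}}g'\,(S(q)-S_0)g\,dS\Bigr|=\Bigl|\int F_g\,u_{g'}\,dx\Bigr|\le k^C\eta^{1/2}\norm g\norm{g'} .
\]
Take $g'=\overline{S_0g}$. By unitarity $\norm{S(q)g-S_0g}^2=2\operatorname{Re}(S_0g-S(q)g,S_0g)$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_entropy}]
The matrices $\Pi_kS(q)\Pi_k$ lie in the unit ball of a normed space of real dimension $2(\dim\cT_k)^2$. Comparing volumes gives the upper bound.

For the lower bound let $L=\lfloor ck/\log k\rfloor$ and $d=\dim\cT_L$. Again by volume, there are at least $(3/2)^{d(d+1)/2}$ real symmetric contractions $X$ on $\cT_L$ with mutual distances at least $2/3$. The operators $S_0=(1-X^2)^{1/2}+\ii X$ are symmetric and unitary, and their mutual distances are no smaller. Apply Theorem \ref{thm_range}(b) to each of them.
\end{proof}

\section{Imitating a medium from inside a small ball}\label{sec_imitation}

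It remains to reduce the general situation to Proposition \ref{prop_device}. We first replace the difference $q'-q_0$ by a source in a small ball. This has to be done so that the boundary map stays exactly symmetric.

\begin{proof}[Proof of Theorem \ref{thm_imitation}]
We may assume that $B=B_{4a}$. Fix $m=1/20$ and let $N=C_2k\log k$, where the large constant $C_2$ is chosen last. For large $k$ we have $L\ge\delta C_2k/2$. The constants in the exponents below do not depend on $C_2$, $k$ or $q'$. On balls centered at $0$ we let $\Pi=\Pi_L$ act in the angular variables.

We need one fact about high angular modes. The Bessel functions satisfy $sJ_\nu'(s)\ge\frac\nu2J_\nu(s)>0$ for $0<s\le\nu/2$. Hence, if $C_2$ is large, every solution of $(\Delta+k^2q_0)v=0$ in $B$ satisfies
\begin{equation}\label{tail}
\norm{(1-\Pi)v}_{L^2(B_{4a\vartheta})}\le\vartheta^{L/2}\norm v_{L^2(B)},\qquad0<\vartheta<1 .
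\end{equation}

\medskip
{\it Step 1:} Moving the source into $B_a$.

\noindent Let $G_0$ and $G'$ be the inverses of $-\Delta-k^2q_0$ and $-\Delta-k^2q'$ with Neumann conditions. Let $u_g$ solve \eqref{neumann} for $q_0$, and put $\cK g=u_g|_{\Omega'}$ and $\cK_0g=u_g|_{B_a}$. With $V'=k^2(q'-q_0)$, the resolvent identity gives
\[
\Lambda(q')=\Lambda(q_0)+\cK^*Q\cK,\qquad Q=V'+V'G'V' .
\]
The operator $Q$ is symmetric on $L^2(\Omega')$. By \eqref{gap}, $\norm Q\le e^{Ck}$ and $\norm{u_g}_{H^1}\le e^{Ck}\norm g$.

Solutions of $(\Delta+k^2q_0)v=0$ in $\Omega$ satisfy
\[
\norm v_{L^2(\Omega')}\le e^{Ck}\norm v_{L^2(B_a)}^\alpha\norm v_{L^2(\Omega)}^{1-\alpha}
\]
with $\alpha\in(0,1)$ independent of $k$. This is the usual propagation of smallness for the solution $e^{kt}v(x)$ of the elliptic equation $(\Delta+q_0\p_t^2)w=0$; see \cite{ARRV} and \cite[Section 2]{GRZ}. By Young's inequality, for every $A$ there is $C_A$ with
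\[
\norm{\cK g}^2\le e^{2C_Ak}\norm{\cK_0g}^2+e^{-2Ak}\norm g^2 .
\]
So $(e^{C_Ak}\cK_0g,e^{-Ak}g)\mapsto\cK g$ extends to a contraction on $L^2(B_a)\times L^2(\p\Omega)$. This yields $\cR:L^2(B_a)\to L^2(\Omega')$ with $\norm\cR\le e^{C_Ak}$ and $\norm{\cK-\cR\cK_0}\le e^{-Ak}$. If $C_2$ is large, then \eqref{tail} gives $\norm{\cK-\cR\Pi\cK_0}\le2e^{-Ak}$.

Define
\[
U_0g=u_g+G_0\bigl(\Pi\cR^*Q\cR\Pi\cK_0g\bigr),
\]
where the source is extended by zero outside $B_a$. Then $\p_\nu U_0g=g$, and the map $g\mapsto U_0g|_{\p\Omega}$ is the symmetric operator
\[
\Lambda_0=\Lambda(q_0)+(\cR\Pi\cK_0)^*Q(\cR\Pi\cK_0).
\]
Fix $A$ so large that $\norm{\Lambda_0-\Lambda(q')}\le\frac12e^{-bk}$. Then $\norm{U_0g}_{H^1}\le e^{C_1k}\norm g$, with $C_1$ independent of $C_2$.

\medskip
{\it Step 2:} The Cauchy data on $\p B_{2a}$.

\noindent The source in $U_0g$ lies in the range of $\Pi$. Therefore $h_g=(1-\Pi)U_0g$ solves the homogeneous equation in all of $B$. By \eqref{tail} with $\vartheta=7/8$ and interior regularity, after increasing $C_1$,
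\[
\norm{h_g}_{H^1(B_{3a})}\le e^{C_1k-L/20}\norm g ,
\]
and the Cauchy data of $\Pi U_0g$ on $\p B_{2a}$ have norm at most $e^{C_1k}\norm g$.

Green's formula in $\Omega\setminus B_{2a}$ and the symmetry of $\Lambda_0$ show that the symplectic form on $\p B_{2a}$ vanishes on the data of the functions $U_0g$. It also vanishes on the data of the $h_g$, by Green's formula in $B_{2a}$. The ranges of $\Pi$ and $1-\Pi$ are orthogonal, so it vanishes on the data of the functions $\Pi U_0g$. These data are therefore contained in a Lagrangian subspace of $\cT_L\times\cT_L$.

\medskip
{\it Step 3:} Filling in the ball.

\noindent Apply Proposition \ref{prop_device} to this subspace after a dilation by $\lambda=R/(2a)$. Let $q_1(x)=k^{-2}\lambda^2P(\lambda x)$ in $B_{2a}$ and $q_1=q_0$ elsewhere. In $B_{2a}$ the function $q_1$ is comparable to $\log^2k$.

Let $\chi_1\in C_c^\infty(B_{3a})$ equal $1$ near $\overline{B_{2a}}$. Outside $B_{2a}$ put $Ug=U_0g-\chi_1h_g$. Inside, let $Ug$ be the approximate solution from Proposition \ref{prop_device} with the Cauchy data of $\Pi U_0g$. The two pieces have the same Cauchy data on $\p B_{2a}$. The residual outside $B_{2a}$ is $-[\Delta,\chi_1]h_g$. Extend the weight $\varpi$ by $e^{-L/20}$ on $B_{3a}\setminus B_{2a}$ and by zero outside $B_{3a}$. The hypotheses of Lemma \ref{lem_exact} then hold with $\mathcal G=L^2(\p\Omega)$ and
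\[
\beta\le k^Ce^{C_1k}\bigl(\eta^{1/4}+e^{-L/40}\bigr).
\]
If $C_2$ is large enough, that lemma gives $q=q_1+tk^{-2}\varpi$ with $\norm{\Lambda(q)-\Lambda_0}\le\frac12e^{-bk}$. For large $k$ this coefficient satisfies $q_0\le q\le C\log^2k$ in $B$, and it equals $q_0$ outside $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_shape}]
Choose a smooth $q_0$ that equals $1$ outside $D$, is greater than $1$ in $D$, and is constant on a ball $B\subset D$. By Theorem \ref{thm_imitation} it suffices to show that \eqref{gap} fails only for $k$ in a set of finite measure. Both $q_0$ and $q'$ are bounded below by some $c>0$. By the min-max principle, each of their Neumann eigenvalues increases at a rate of at least $c$ as a function of $k^2$. For $k\in[j,j+1]$ only $O(j^n)$ eigenvalues can exceed $-1$. So \eqref{gap} fails on a subset of $[j,j+1]$ of measure $O(j^ne^{-bj})$, and these bounds are summable.
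\end{proof}

\end{document}
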